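\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\ctr}[1]{\langle #1\rangle}

\title{Three-Page Book Embedding Is NP-Complete\\ for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The book thickness of a graph is the least number of pages needed to draw it
without crossings when its vertices lie on the spine of a book. Every planar
graph has book thickness at most four, and since 2020 this value is known to be
attained. Graphs with one page are easy to recognize, and the problem for two
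pages was shown to be \NP-complete in 1982. We settle the remaining case: it is
\NP-complete to decide whether a planar graph can be embedded in three pages.
Hence, unless $\NP=\mathrm{co}\NP$, the planar graphs that need four pages have
no good characterization. The proof does not use a computer.
\end{abstract}

\section{Introduction}

A \emph{book embedding} places the vertices of a graph on a line, the
\emph{spine}, and distributes its edges among half-planes, the \emph{pages}, so
that edges on a common page do not cross. The smallest possible number of pages
is the \emph{book thickness} of the graph~\cite{BK}.

For planar graphs, the extremal question has been answered. Buss and
Shor~\cite{BS} showed that nine pages suffice, Heath~\cite{Heath} reduced this
to seven, and Yannakakis~\cite{Y89} to four. More than thirty years later,
Bekos, Kaufmann, Klute, Pupyrev, Raftopoulou and Ueckerdt~\cite{Four} and,
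independently, Yannakakis~\cite{Y20} gave planar graphs that need four pages.

This leaves the question of how many pages a \emph{given} planar graph needs.
One page suffices exactly for outerplanar graphs, and two pages exactly for
subgraphs of planar Hamiltonian graphs~\cite{BK}. The latter are \NP-complete to
recognize~\cite{Wig,CLR}, although they can be recognized in subexponential
time~\cite{GMOPR}. The boundary between three and four pages is far less
understood. Three pages suffice for planar $3$-trees~\cite{Heath} and for planar
graphs of maximum degree five~\cite{GY}. An extensive search with SAT solvers
found no planar graph that needs more~\cite{BKZ}, and the examples
of~\cite{Four,Y20} are individual graphs with intricate proofs. Results for a
prescribed vertex order~\cite{GJMP,EGLS} concern a different problem. To our
knowledge, the complexity of deciding whether a planar graph has a $3$-page
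embedding has been open.

\medskip\noindent\textbf{Our contribution.} We determine this complexity.

\begin{theorem}\label{thm:main}
It is \NP-complete to decide whether a planar graph has a $3$-page book
embedding.
\end{theorem}

\noindent With the results above, this completes the classification for planar
graphs.

\begin{corollary}
For fixed $k\ge1$, deciding whether a planar graph has book thickness at most
$k$ is \NP-complete if $k\in\{2,3\}$, and is solvable in polynomial time
otherwise.
\end{corollary}

Our reduction turns every unsatisfiable formula into a planar graph that needs
four pages. It follows that, unless $\NP=\mathrm{co}\NP$, there are no
polynomial-size certificates for needing four pages, whether by forbidden
configurations or otherwise.

The difficulty is that a $3$-page embedding need not respect any planar drawing,
and the vertices of a gadget may be scattered along the spine. We gain control
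through vertices whose edges are forced onto a single page. After the
preliminaries in Section~\ref{sec:pre}, Section~\ref{sec:basic} describes
gadgets that pass this property from old vertices to new ones. The only
structural result we quote is a lemma of Yannakakis~\cite{Y20} on a stellated
octahedron. Section~\ref{sec:red} encodes a formula under the assumption that
two initial vertices have the property. Section~\ref{sec:force} removes the
assumption; its first step, comparing many parallel copies of a gadget,
follows~\cite{Four}. Section~\ref{sec:con} lists open problems.

\section{Preliminaries}\label{sec:pre}

An \emph{embedding} is always a $3$-page book embedding. We use its circular
form: the vertices lie on a circle, the edges are chords colored blue, red and
green, and chords of equal color do not cross. Two pairs of vertices
\emph{separate} each other if the four vertices are distinct and alternate on
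the circle. Cutting the circle at a vertex gives a linear order $<$, whose open
intervals we write as $(x,y)$. An edge \emph{passes over} the vertices strictly
between its ends.

A vertex is \emph{blue towards} a set if all its edges to that set are blue. The
terms red, green and \emph{monochromatic towards} are used likewise. A
\emph{wall} is a pair of vertices joined by a blue, a red and a green path. The
following facts are standard (see~\cite{BK} and \cite[Proposition~1]{Y20}). We
often use~(i) without mention.

\begin{lemma}\label{lem:basic}
Every embedding has the following properties.
\begin{enumerate}[(i)]
\item If an edge separates the ends of a monochromatic path and has no end on
it, then their colors differ.
\item No color class contains a subdivision of $K_4$ or $K_{2,3}$. The vertices
of a monochromatic cycle appear on the circle in their order along the cycle. If
a further vertex is joined in this color to a vertex $v$ of the cycle, then it
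lies in the arc around $v$ bounded by the two neighbors of $v$ on the cycle.
\item If two common neighbors of $u$ and $v$ lie in the same arc between $u$ and
$v$, then two of their four edges to $u$ and $v$ cross.
\item A connected subgraph that avoids the three paths of a wall lies in one of
the two arcs of the wall.
\end{enumerate}
\end{lemma}

We write $[p,q,v]$ for a triangular region with corners $p,q,v$, which need not
be adjacent. A \emph{filling} is a plane graph drawn inside the region and
attached only to its corners. To \emph{stellate} the triangle is to add a
\emph{center} $\ctr{p,q,v}$ adjacent to the three corners. A triangle is
\emph{filled} if it is stellated in five rounds, where each round stellates all
triangles created by the previous one.

A filling of $[p,q,v]$ \emph{fits at $v$} if $v$ and the vertices of the filling
have a linear order starting with $v$, and the edges have a coloring, such that:
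\begin{itemize}
\item the edges at $p$ are blue and the edges at $q$ are red;
\item no two of the other edges cross and have the same color;
\item no blue edge passes over a neighbor of $p$, and no red edge passes over a
neighbor of $q$.
\end{itemize}
Such a layout is a \emph{slot} at $v$ with \emph{far corners} $p$ and $q$. It
may be reversed, and its colors may be permuted. When a slot is inserted next to
$v$ in a larger drawing, it can be treated as a single vertex with one edge to
each far corner. A filling is \emph{flexible} if it fits at each of the three
corners. The next lemma is a form of Heath's theorem on planar
$3$-trees~\cite{Heath}. It shows in particular that filled triangles are
flexible.

\begin{lemma}\label{lem:slot}
Stellate $[p,q,v]$ with a center $w$. If $[p,v,w]$ and $[q,v,w]$ receive
flexible fillings, and $[p,q,w]$ receives a filling that fits at $w$, then the
resulting filling of $[p,q,v]$ is flexible.
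\end{lemma}

\begin{proof}
To fit it at $v$, use the order $v,S_1,S_2,w,S_3$. Here $S_1$ is a slot for
$[p,v,w]$ at $v$, and $S_2$ and $S_3$ are slots at $w$ for $[p,q,w]$ and
$[q,v,w]$. Color the edges at $p$ blue and those at $q$ red. Color $vw$, the
edges from $w$ to $S_1$ and the edges from $v$ to $S_3$ green. These green edges
do not cross each other. To fit the filling at $p$, exchange the roles of $p$
and $v$; then $[p,q,w]$ becomes $S_3$, which is still a slot at $w$. The corner
$q$ is symmetric.
\end{proof}

\section{The Basic Graph Structure}\label{sec:basic}

Most of our walls come from the following lemma.

\begin{lemma}\label{lem:fork}
Let $st$ be an edge, let $[A,s,t]$ be stellated in at least three rounds, and
put $m=\ctr{A,s,t}$, $n=\ctr{A,t,m}$ and $k=\ctr{A,s,m}$. Let a further vertex
$g$ be joined to $A$ by a blue path, to $s$ by a red path and to $t$ by a green
path, each meeting the triangle and its filling only in its last vertex. Suppose
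that $st$ and the edges from $A$ to $s,t,m,n,k$ are blue, and that $g,s,t,m$
appear in this cyclic order.

Then some $z\in\{t,m,n\}$ is joined within $\{s,t,m,n\}$ to $s$ by a red path
and to $t$ by a green path, where a path may be trivial. Moreover, $z$ lies on
the arc from $t$ to $g$ that avoids $s$.
\end{lemma}

\begin{proof}
Any two vertices of $Y=\{g,s,t,m,n,k\}$ are joined by a blue path through $A$.
So no edge considered below is blue if it separates two vertices of $Y$.

The edge $sm$ separates $g$ from $t$, so it is red. If $tm$ is red take $z=t$,
and if it is green take $z=m$. Let $tm$ be blue. Since $st$ and $tm$ are blue,
neither $n$ nor $k$ lies in the arc from $s$ through $t$ to $m$. Hence $tn$
separates $s$ from $m$ and is green. If $mn$ is green take $z=m$. Otherwise $mn$
does not separate $g$ from $s$, so the cyclic order is $g,s,t,m,n$. If $mn$ is
red take $z=n$.

It remains to exclude that $mn$ is blue. In that case $k$ is not between $m$ and
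$n$. So $mk$ crosses $tn$ and is red. It therefore does not separate $g$ from
$s$, and the cyclic order is $g,s,t,m,n,k$. The edge $sk$ separates $g$ from $t$
and is red. Consider $c=\ctr{s,m,k}$.
\begin{itemize}
\item If $c$ is between $s$ and $m$, then $ck$ crosses $sm$, and it separates
$t$ from $g$ or from $n$.
\item If $c$ is between $m$ and $k$, then $cs$ crosses $mk$ and separates $t$
from $g$.
\item If $c$ is between $k$ and $s$, then $cm$ crosses $sk$ and $tn$.
\end{itemize}
In each case the edge can be neither red nor green, and it separates two
vertices of $Y$. This is a contradiction.
\end{proof}

A \emph{gadget} is a vertex set $\Gamma$ together with a few \emph{attachments}
outside it. All other vertices of the graph form its \emph{rest} $R$. One vertex
$w\in\Gamma$ may have neighbors in $R$. In an embedding, $w$ is a \emph{host} of
$\Gamma$ if it is monochromatic towards $R$, and some arc from $w$ to another
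vertex of $\Gamma$ contains no vertex of $R$. The color of its edges to $R$ is
the \emph{color of the host}.

Suppose that there are two attachments, the \emph{poles} $A$ and $B$, and that
the circle has been cut. The gadget is \emph{ready} if the following hold after
renaming the colors.
\begin{enumerate}[(R1)]
\item $A$ is blue and $B$ is red towards $\Gamma$.
\item Within $\Gamma$, no blue edge passes over a neighbor of $A$, and no red
edge passes over a neighbor of $B$.
\item If $x<y$ in $\Gamma$ form a wall whose paths lie in $\Gamma\cup\{A,B\}$,
then $(x,y)$ contains no vertex of~$R$.
\end{enumerate}
In a ready gadget, every edge that passes over a common neighbor of the poles is
green.

\begin{lemma}\label{lem:close}
In a ready gadget, let $g<s<t$, where $g$ and $s$ are adjacent to both poles,
$t$ is adjacent to $A$ and $s$, and $[A,s,t]$ is stellated in at least three
rounds. Suppose that a green path in $\Gamma$ joins $g$ to $t$ and avoids $s$
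and this filling. If $st$ is red, or if $st$ is blue and $\ctr{A,s,t}>t$, then
$g$ forms a wall with some $z\ge t$.
\end{lemma}

\begin{proof}
If $st$ is red take $z=t$. Otherwise take $z$ from Lemma~\ref{lem:fork}, applied
with the red path $gBs$. In both cases $g$ and $z$ form a wall. The red path
from $s$ to $z$ does not pass over $g$, so $z\ge t$.
\end{proof}

The \emph{octahedral gadget} $O(A,B;w)$ has poles $A,B$ and vertices
$w,v,v',a,b$. Both poles are adjacent to $w,v,v'$, and the other edges are
$Aa$, $Bb$, $ab$, $av$, $aw$, $bv$, $bw$ and $vv'$. For $x\in\{v,w\}$, the
triangles $[A,a,x]$, $[B,b,x]$ and $[a,b,x]$ are filled. The gadget can be drawn
inside $[A,B,w]$. It contains the graph $Q_2$ of Yannakakis, whose vertices
$1,2,c_1,c_2,a,b$ are our $A,B,a,b,v,w$. If the gadget is ready, moving the
poles to the two ends of the spine gives an embedding to which his analysis
applies.

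\begin{fact}[{Yannakakis~\cite[Lemma~3 and Claim~3 in its proof]{Y20}}]
\label{fact}
Let $O(A,B;w)$ be ready. Up to reversing the order, and up to exchanging $A$,
$a$ and blue with $B$, $b$ and red, we can write $\{v,w\}=\{x,y\}$ so that
\[
\ctr{A,a,x}<a<\ctr{a,b,x}<x<b<y<d,\qquad\text{where } d=\ctr{A,a,y},
\]
and the edges $ab$, $ay$, $ad$ and $xb$ are green.
\end{fact}

\begin{lemma}\label{lem:oct}
If $O(A,B;w)$ is ready, then $w$ is a host and has the color of one of the
poles.
\end{lemma}

\begin{proof}
We use the notation of Fact~\ref{fact}. Suppose first that $w=x$. The edge from
$b$ to $\ctr{a,b,x}$ is green and crosses $ax$, so $ax$ is not green. The mirror
image of Lemma~\ref{lem:close}, with $(g,s,t)=(y,x,a)$, gives a wall $\{z,y\}$
with $z\le a$. By (R3), the interval $(z,y)$, which contains $x$ and $b$,
contains no vertex of $R$. Every edge from $x$ to $R$ thus crosses $ay$ and the
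path $aAy$, and is red.

Now let $w=y$. We claim that $x$ forms a wall with some $z\ge d$. Observe the
following about the filling of $[A,a,y]$.
\begin{itemize}
\item[$(\ast)$] A vertex with a neighbor to the right of $y$ is not in $(a,y)$,
since that edge would be green and cross $ay$. A neighbor of $y$ is not to the
left of $a$, since its edge to $y$ would be green and cross $ad$.
\end{itemize}
If $yd$ is blue, then $\ctr{A,y,d}>d$ by $(\ast)$ and (R2). So if $yd$ is red or
blue, the claim follows from Lemma~\ref{lem:close} with $(g,s,t)=(x,y,d)$ and
the green path $xbad$.

Let $yd$ be green, and put $m=\ctr{a,y,d}$, $n=\ctr{a,d,m}$ and $k=\ctr{a,y,m}$.
By $(\ast)$ we have $m>y$. Hence $am$ is green, and so $m>d$. Likewise $k>y$.
Also $n>y$, by $(\ast)$ and because for $n<a$ the green edge $nd$ would cross
$am$. Thus $a$ is green towards $y,d,m,n,k$. The claim now follows from
Lemma~\ref{lem:fork} with blue and green exchanged, applied to $[a,y,d]$ with
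$g=x$ and the paths $xba$, $xBy$ and $xAd$.

By (R3), the interval $(x,z)$, which contains $b$ and $y$, contains no vertex of
$R$. Every edge from $y$ to $R$ crosses the paths $xbad$ and $xAd$, and is red.
\end{proof}

Conversely, $w$ can be given the color of either pole.

\begin{lemma}\label{lem:block}
The gadget $O(A,B;w)$ has a crossing-free layout satisfying (R1) and (R2) in
which only green edges of the gadget pass over $w$, and no neighbor of $B$ lies
to the right of $w$.
\end{lemma}

\begin{proof}
Use the order $v',F_1,a,F_2,v,F_3,F_4,b,F_5,w,F_6$ with the following slots.
\begin{center}
\begin{tabular}{cccl}
\toprule
slot & triangle & at & far corners\\
\midrule
$F_1$ & $[A,a,v]$ & $a$ & $A$ blue, $v$ red\\
$F_2$ & $[a,b,v]$ & $v$ & $a$ blue, $b$ green\\
$F_3$ & $[B,b,v]$ & $v$ & $B$ red, $b$ green\\
$F_4$ & $[B,b,w]$ & $b$ & $B$ red, $w$ blue\\
$F_5$ & $[a,b,w]$ & $w$ & $a$ green, $b$ red\\
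$F_6$ & $[A,a,w]$ & $w$ & $A$ blue, $a$ green\\
\bottomrule
\end{tabular}
\end{center}
Color $ab$, $aw$ and $bv$ green, $av$ and $bw$ blue, and $vv'$ red. The claims
can be read off the order.
\end{proof}

A single filled triangle has a weaker effect.

\begin{lemma}\label{lem:face}
Let $\Gamma$ consist of a common neighbor $w$ of the poles and the vertices of
the filled triangle $[A,B,w]$, and let $t=\ctr{A,B,w}$. If $\Gamma$ is ready,
then $w$ is blue or red towards $R$, or no vertex of $R$ lies between $t$
and~$w$.
\end{lemma}

\begin{proof}
Write $\{t,w\}=\{u,v\}$ with $u<v$. If both $\ctr{A,u,v}$ and $\ctr{B,u,v}$ lie
in $(u,v)$, then $uv$ is green, so $\{u,v\}$ is a wall and (R3) applies.
Otherwise, by symmetry, we may assume that $c=\ctr{A,u,v}$ lies to the right of
$v$ and of $c'=\ctr{B,u,v}$. Then $uc$ is green. No neighbor of $v$ in $\Gamma$
lies to the left of $u$, since its edge to $v$ would be green and cross $uc$.

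If $vc$ is green, then $\{u,v\}$ is a wall. If $vc$ is red,
Lemma~\ref{lem:close} gives a wall $\{u,z\}$ with $z\ge c$. Let $vc$ be blue,
and put $m=\ctr{A,v,c}$, so that $m\notin(v,c)$. If $m>c$,
Lemma~\ref{lem:close} applies again. If $m\in(u,v)$, then $mc$ is green. Hence
$c'\notin(v,c)$, as otherwise the green edge $uc'$ would cross $mc$. So $uv$
passes over $m$ and $c'$, and $\{u,v\}$ is a wall.

In all cases $(u,v)$ contains no vertex of $R$, by (R3).
\end{proof}

\section{A Reduction with Monochromatic Poles}\label{sec:red}

We reduce from the satisfiability problem for formulas $\varphi$ in conjunctive
normal form with a planar incidence graph, in which each clause has two or three
variables and each variable occurs twice positively and once negatively. This
problem is \NP-complete~\cite{DJPSY}.

We construct a planar graph $H_\varphi$ that consists of a filling of a triangle
$[p,q,o]$, the three corners, and the edges $po$ and $qo$. An embedding of
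$H_\varphi$ is \emph{good} if each of $p$ and $q$ is monochromatic towards all
its neighbors.

\begin{proposition}\label{prop:yes}
If $\varphi$ is satisfiable, then the filling $H_\varphi$ fits at $o$.
\end{proposition}

\begin{proposition}\label{prop:no}
If $H_\varphi$ has a good embedding, then $\varphi$ is satisfiable.
\end{proposition}

\subsection{The Idea}

Starting from $p$ and $q$, we grow a long band of hosts that are alternately red
and blue. The clauses are attached to red hosts on one side of the band, and the
variables to blue hosts on the other side. Certain hosts may choose between red
and blue. Their choice opens or closes a \emph{switch}, where a closed switch
completes a monochromatic path. Outerplanarity forces each clause and each
variable to have enough open switches. The two sides interact through the green
page: each occurrence of a variable has one switch on either side, and opening
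both produces two crossing green edges.

\subsection{The construction}

Number the occurrences, that is, the edges of the incidence graph, by
$1,\dots,\mu$, so that no two clauses and no two variables have interleaving
sets of occurrences. Such a numbering exists (compare~\cite{FMP}). Indeed,
consecutive neighbors of a clause share a face, so the variables can be joined
into a tree by disjoint curves inside the faces. Add to this tree the halves of
the edges at the variables. The boundary of a thin neighborhood of the result
crosses every edge once, and has the variables inside and the clauses outside.
We number the edges along it.

\medskip\noindent\textbf{The band.} For $i=1,\dots,6\mu+3$, \emph{segment} $i$
has vertices $x^i_1,\dots,x^i_{10}$ and a \emph{partner} $\pi^i$. We set
$x^1_1=q$, $\pi^1=p$ and $\pi^{i}=x^{i-1}_5$ for $i>1$. The vertex
$\ell^i=x^i_{10}$ is the \emph{leaf} of the segment. The band consists of the
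following gadgets.
\begin{itemize}
\item For $j=1,\dots,9$, there is an octahedral gadget
$O(\pi^i,x^i_j;x^i_{j+1})$.
\item A \emph{jump} creates $x^{i+1}_1$. There is a vertex $y^i$ adjacent to
$x^i_7$, and $x^{i+1}_1$ is adjacent to $x^i_5$, $x^i_9$ and $y^i$. The triangles
$[x^i_5,y^i,x^{i+1}_1]$ and $[x^i_9,y^i,x^{i+1}_1]$ are filled. The jump consists
of $x^{i+1}_1$ and these two fillings, and its attachments are $x^i_5$, $x^i_9$
and $y^i$.
\end{itemize}
The last vertex $x^{6\mu+4}_1$ is adjacent to $o$.

The octahedral gadgets of segment $i$ form a fan around $\pi^i$, and we draw the
jump on the other side of the path $x^i_5\cdots x^i_9$. The band is then a planar
strip. Its \emph{top} side shows the vertices
\[
\dots,\ x^i_1,\dots,x^i_5,\ \ell^{i+1},\ x^{i+1}_9,\ x^{i+2}_1,\ \dots
\]
for odd $i$, and its \emph{bottom} side shows the same sequence for even $i$.

\medskip\noindent\textbf{The switches.} The \emph{switch at $a$} lies between
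the \emph{ports} $x^a_1$ and $x^{a+6}_1$, on their side of the band. It uses the
leaves $k=\ell^{a+1}$ and $h=\ell^{a+5}$, and consists of
\begin{itemize}
\item a path $x^{a+2}_3\,s\,s'\,x^{a+4}_3$ with two new vertices $s$ and $s'$;
\item three new common neighbors $z_1,z_2,z_3$ of $k$ and $h$, nested above this
path, with the additional edges $z_1x^{a+2}_1$ and $z_3x^{a+6}_1$.
\end{itemize}
Occurrence $j$ has a top switch at $6j-3$ and a bottom switch at $6j-2$. With
$r_j=x^{6j+3}_1$, the top switch lies between $r_{j-1}$ and $r_j$. Every leaf
$\ell^i$ that is not used by a switch is joined to $x^{i+1}_1$.

\medskip\noindent\textbf{Clauses and variables.} For a clause with occurrences
$j_1<\dots<j_d$, add the \emph{frame} edges
\[
r_{j_1}r_{j_2-1},\quad\dots,\quad r_{j_{d-1}}r_{j_d-1},\quad r_{j_d}r_{j_1-1},
\]
omitting loops and repeated edges. The frame and the $d$ switches bound a
polygon. Each of the \emph{anchors} $r_{j_1},\dots,r_{j_d}$ lies between two
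consecutive switches of this polygon. Add a vertex adjacent to all anchors.

A variable receives a frame and three anchors in the same way, on the bottom
side. Let $X$ be the anchor between its two positive switches, and let $Y$ and
$Z$ be the other two. Add one vertex adjacent to $X$ and $Y$, and one adjacent
to $X$ and $Z$. This gadget behaves like an AND vertex in constraint
logic~\cite{HD}.

By the choice of the numbering, the polygons on each side have disjoint
interiors. So $H_\varphi$ can be drawn in $[p,q,o]$. It has $O(\mu)$ vertices.

\begin{lemma}\label{lem:conn}
The rest of every octahedral gadget of $H_\varphi$ is connected. So is the graph
obtained by deleting one filled triangle of a jump with its three corners.
\end{lemma}

\begin{proof}
Suppose that we delete $\pi^i$, $x^i_j$ and $x^i_{j+1}$. The later band vertices
reach $o$ along the band, because every leaf $\ell^{i'}$ is joined to
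$x^{i'+1}_1$ directly or through $z_1$ or $z_3$. The earlier vertices of segment
$i$ reach $x^i_1$, which is $q$ or is adjacent to $x^{i-1}_9$. The remaining
vertices of segment $i-1$ are adjacent to $\pi^{i-1}$ or equal to $q$. From
there the band leads back to $p$ or $q$, and hence to $o$.

If we delete a triangle of the jump after segment $i$, the remaining vertices of
that segment reach $o$ backwards through $\pi^i$ or $q$, and those of later
segments reach it forwards. In both cases every other vertex is connected to a
vertex $x^{i'}_{j'}$ that has not been deleted.
\end{proof}

\subsection{From good embeddings to assignments}

Fix a good embedding of $H_\varphi$.

\begin{lemma}\label{lem:band}
Every vertex $x^i_j\ne q$ is a host of the gadget that creates it. After
renaming the colors, $x^i_1,\dots,x^i_9$ are red for odd $i$ and blue for even
$i$, and every leaf is red or blue.
\end{lemma}

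\begin{proof}
We proceed along the band, and give $p$ and $q$ the colors of their edges.

Consider a gadget $O(\pi,x;w)$, where $\pi=\pi^i$ and $x=x^i_j$. Both poles are
monochromatic towards it. Their colors differ, since they have three common
neighbors in it. We show that it is ready. For the first gadget, cut the circle
at $o$. Then (R2) holds because $o$ is joined to both poles in their colors, and
(R3) follows from Lemmas~\ref{lem:basic}(iv) and~\ref{lem:conn}.

For any later gadget, cut the circle at $x$. Then (R2) holds because the edge
$\pi x$ has the color of $\pi$. Since $x$ is a host, some vertex $\zeta$ of its
own gadget is reached from $x$ by an arc without vertices of the present gadget.
So $\zeta$ lies outside the interval of any wall as in (R3). By
Lemmas~\ref{lem:basic}(iv) and~\ref{lem:conn}, the whole rest does.

By Lemma~\ref{lem:oct}, $w$ is a host with the color of $\pi$ or of $x$. Unless
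$w$ is the leaf, the next gadget shows that its color differs from that of
$\pi$. So $x^i_1,\dots,x^i_9$ have one color, say blue, and $\pi$ has another,
say red.

It remains to show that $w=x^{i+1}_1$ is a red host. We drop the superscript
$i$. The cycle $x_5x_6x_7x_8x_9w$ is blue. By Lemma~\ref{lem:basic}(ii), $y$
lies in the arc $J$ between $x_6$ and $x_8$ that contains $x_7$. The vertex $w$
and the neighbors of $x_5$ and $x_9$ in the two fillings lie outside $J$. The
ends of $J$ are joined by the blue path $x_6x_7x_8$ and the red path
$x_6\pi x_8$. So an edge among $y$, $w$ and the fillings is green if it has
exactly one end in $J$.

No neighbor of $y$ in the fillings lies in $J$. Otherwise, take the first one in
the order of stellation. It is not adjacent to $x_5$ or $x_9$, so it is the
center of a triangle $[y,s,t]$ with $s,t\notin J$. Lemma~\ref{lem:basic}(iii)
then gives two crossing green edges. Hence $y$ is green towards $w$ and both
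fillings.

Cut the circle at $y$, and regard $w$ with the filling of $[x_5,y,w]$ as a gadget
with poles $x_5$ and $y$. It satisfies (R1). It satisfies (R2) because of the
blue path $yx_7x_6x_5$. The blue path of a wall as in (R3) avoids $y$ and $x_7$,
so the blue edge $yx_7$ does not separate its ends. Thus $x_7$, and with it the
whole rest, lies outside the interval of the wall. So the gadget is ready.

The other filling contains three common neighbors of $w$ and $x_9$, and three of
$w$ and $y$. Hence $w$ is neither blue nor green towards it. By
Lemma~\ref{lem:face}, no vertex of the rest lies between $w$ and
$t=\ctr{x_5,y,w}$. The same holds for $t'=\ctr{x_9,y,w}$ and its own rest. So
$t$ and $t'$ lie on opposite sides of $w$, and no vertex of the rest of the jump
lies between them. Every edge from $w$ to that rest crosses the green path
$tyt'$ and the blue path $tx_5\cdots x_9t'$, and is red.
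\end{proof}

A switch is \emph{closed} if its leaf $k$ has the color of its ports, and
\emph{open} otherwise. If the switch at $a$ is closed, then its ports are joined
by the monochromatic path $x^a_1\cdots x^a_5\,k\,z_3\,x^{a+6}_1$.

\begin{lemma}\label{lem:switch}
The two switches of an occurrence are not both open.
\end{lemma}

\begin{proof}
Suppose that the switches at $a$ and $a+1$ are open, where $a$ is odd. The two
leaves of a switch have three common neighbors, so their colors differ. Hence
$\ell^{a+5}$ is red, and the top switch contains the red cycle
\[
C=x^{a+2}_1\cdots x^{a+2}_5\ \ell^{a+3}\ x^{a+4}_1\cdots x^{a+4}_5\
\ell^{a+5}\ z_1 .
\]
The bottom switch contains the corresponding blue cycle through segments $a+3$
and $a+5$. For $a+2\le i\le a+5$, let $J_i$ be the arc between $x^i_2$ and
$x^i_4$ that contains $x^i_3$. Write $\bar s,\bar s'$ for the vertices $s,s'$ of
the bottom switch. By Lemma~\ref{lem:basic}(ii),
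\[
s\in J_{a+2},\qquad \bar s\in J_{a+3},\qquad s'\in J_{a+4},\qquad
\bar s'\in J_{a+5}.
\]
The ends of $J_i$ are joined in red and in blue, through $x^i_3$ and through
$\pi^i$. So $ss'$ and $\bar s\bar s'$ are green.

For $i\in\{a+2,a+4\}$, let $K_i$ be the arc around $x^i_5$ bounded by its
neighbors on $C$. The ends of $J_{i+1}$ are joined to $x^i_5$ in red, so they lie
in $K_i$. The arcs $J_{a+3}$ and $J_{a+5}$ are disjoint, and therefore
$J_{i+1}\subseteq K_i$. Since $J_{a+2},K_{a+2},J_{a+4},K_{a+4}$ appear in this
cyclic order, the two green edges cross.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:no}]
All edges of a clause gadget are red. If all its switches were closed, its frame
and their paths would form a red cycle. With the clause vertex this gives a red
subdivision of $K_4$ or $K_{2,3}$. So each clause has an open top switch.

Suppose that the negative bottom switch of a variable is closed, and so is a
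positive one, say the one between $X$ and $Y$. Then there are three internally
disjoint blue paths from $X$ to $Y$, each with an inner vertex. One passes
through the common neighbor of $X$ and $Y$, and one through the positive switch.
The third passes through the common neighbor of $X$ and $Z$ and then through the
negative switch. This is impossible. So the negative bottom switch is open, or
both positive bottom switches are open.

Make the variable true in the first case, and false otherwise. Then every false
literal has an open bottom switch. By Lemma~\ref{lem:switch}, every open top
switch belongs to a true literal. Hence $\varphi$ is satisfied.
\end{proof}

\subsection{From assignments to embeddings}

\begin{proof}[Proof of Proposition~\ref{prop:yes}]
Fix a satisfying assignment. For each occurrence, open the top switch if its
literal is true, and the bottom switch otherwise. Close the other one. Give $p$
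and the vertices $x^i_1,\dots,x^i_9$ of even segments the color blue, and those
of odd segments the color red. In a closed switch $k$ gets the color of the
ports, and in an open switch $h$ does. The other leaf of the switch gets the
opposite color. Each remaining leaf $\ell^i$ gets the color of $x^{i+1}_1$.

\medskip\noindent\emph{The band.} Each vertex $x^i_j\neq q$ receives a
\emph{block}. For $j\ge2$ it is the layout of Lemma~\ref{lem:block}, where $B$ is
the pole with the color of $x^i_j$. The block of $x^{i+1}_1$ consists of this
vertex and two slots at it. The slot for $[x^i_9,y^i,x^{i+1}_1]$ is on its left,
and the slot for $[x^i_5,y^i,x^{i+1}_1]$ is on its right.

Place $p$ and $q$ first, then the blocks in their order along the band, and $o$
last. Put $y^i$ directly after the block of $x^i_7$. The gap $D^i$ between the
blocks of $\ell^i$ and $x^{i+1}_1$ is called a \emph{door}. An edge from an
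attachment into a block gets the color of the attachment, where $y^i$ counts as
green. The edge $x^i_7y^i$ gets the color of $x^i_7$.

The edges from $x^i_1,\dots,x^i_9$ into other blocks are the following.
\begin{itemize}
\item From $x^i_j$ to the next block.
\item From $x^i_9$ to $x^{i+1}_1$ and its left slot.
\item From $x^i_5$ to $x^{i+1}_1$, its right slot, and the other blocks of
segment $i+1$.
\end{itemize}
They do not cross each other, and they end before $D^{i+1}$. The green edges at
different vertices $y^i$ occupy disjoint intervals. So the band is embedded.

Call a position \emph{exposed} in a color if no edge of the band of this color
passes over it. In the color of segment $i$, the vertices $x^i_1,\dots,x^i_5$
and the door $D^{i+1}$ are exposed. So is $\ell^{i+1}$ if it has this color. An
edge whose ends are exposed in its color crosses no edge of the band of that
color.

\medskip\noindent\emph{The switches.} We describe a top switch at $a$; bottom
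switches are symmetric.
\begin{itemize}
\item If it is open, the door $D^{a+1}$ contains a \emph{free spot}, followed by
$z_3,z_2,z_1$. The vertices $s$ and $s'$ directly follow the blocks of
$x^{a+2}_3$ and $x^{a+4}_3$, and $ss'$ is green.
\item If it is closed, the door $D^{a+5}$ contains $s',s,z_1,z_2,z_3$ in this
order. The edge $ss'$ joins consecutive vertices and gets any color.
\end{itemize}
Every other edge of the switch gets the color of its end on the band. So do the
edges $\ell^ix^{i+1}_1$ and the last edge to $o$.

The blue edges of the switch join the blue leaf to the door that follows it, and
cross no blue edge. In an open switch, the red edges at $s$ and $s'$ are nested
below the edges to the next block. All other red edges have exposed ends. They
lie between the two ports, do not cross each other, and do not pass over the
free spot. The ends of a long green edge $ss'$ are exposed in green. There is
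only one such edge for each occurrence, and these edges occupy disjoint
intervals.

\medskip\noindent\emph{Clauses and variables.} Color the clause gadgets red and
the variable gadgets blue. Put each clause vertex in the free spot of one of its
open switches. For a false variable, put its two vertices in the free spots of
its two positive switches, each between the anchors adjacent to it. For a true
variable, put both in the free spot of its negative switch, with the neighbor of
$Y$ on the side of $Y$. All these edges have exposed ends. Within each polygon
they do not cross, and polygons of the same color have disjoint interiors.

In the resulting embedding $p$ is blue and $q$ is red towards all their
neighbors. Reading the order backwards from $o$ gives the required slot.
\end{proof}

\section{Forcing Monochromatic Poles}\label{sec:force}

\subsection{The Idea}

We place many copies of $H_\varphi$ in a planar graph $G_\varphi$, so that every
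embedding of $G_\varphi$ yields a good embedding of one of them. Parallel copies
make at least one pole monochromatic. Around this pole we find two vertices that
must avoid its color. Parallel copies between those two vertices then have only
two colors available at their poles, one for each.

A \emph{tail} $T(p,q;t_0)$ is the following filling of $[p,q,t_0]$. It has a
path $t_0t_1\cdots t_{38}$ of \emph{terminals} adjacent to $p$ and $q$. All
triangles $[p,t_i,t_{i+1}]$ and $[q,t_i,t_{i+1}]$ are filled, and
$[p,q,t_{38}]$ contains a copy of $H_\varphi$ with $o=t_{38}$. A \emph{strip}
consists of a common neighbor $t_0$ of $p$ and $q$ with two tails
$T(p,q;t_0)$, one on each side. A \emph{bundle} consists of $cM$ copies of a
strip that share only the poles $p$ and $q$. Here $M$ is the number of vertices
of the strip, and $c$ is a sufficiently large absolute constant.

A \emph{detector} is the following filling of a triangle $[A,u,v]$. Stellate
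three times, with centers
\[
x=\ctr{A,u,v},\qquad y=\ctr{A,u,x},\qquad h=\ctr{A,x,y}.
\]
Insert the tails $T(A,x;v)$, $T(A,x;h)$, $T(A,y;u)$ and $T(A,y;h)$, and draw a
bundle with poles $x$ and $y$ inside $[x,y,h]$.

Finally, take a strip and replace the fillings of $[p,t_0,t_1]$ and
$[q,t_0,t_1]$ in one of its tails by detectors, with $A=p$ and $A=q$,
respectively. The graph $G_\varphi$ is a bundle of these modified strips. It is
planar, has $O(\mu^4)$ vertices, and can be constructed in polynomial time.

\begin{proposition}\label{prop:Gyes}
If $\varphi$ is satisfiable, then $G_\varphi$ has an embedding.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:yes} and Lemma~\ref{lem:slot}, tails are flexible. So a
strip can be laid out as $t_0$ with one slot on each side, and the strips of a
bundle can be placed one after another. In particular, the bundle in a detector
fits at $h$. By Lemma~\ref{lem:slot}, detectors are flexible, and so is the
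modified tail. We can therefore lay out the strips of $G_\varphi$ in the same
way.
\end{proof}

\subsection{Case analysis}

We first show that two filled triangles on a common pair cannot both be confined
between that pair. Arguments of this kind appear in \cite[Lemma~1]{Y20}.

\begin{lemma}\label{lem:spill}
Let $u<v$, let $p$ and $q$ lie outside this interval, and let $[p,u,v]$ and
$[q,u,v]$ be stellated in at least two rounds. Suppose that $p$ is blue towards
its filling and that $q$ has no blue edge to its filling. Then the two fillings
do not both lie in $(u,v)$.
\end{lemma}

\begin{proof}
Suppose that they do. By symmetry, let $c_1=\ctr{p,u,v}<c_2=\ctr{q,u,v}$. Some
neighbor $z\le c_1$ of $p$ has an edge $zv$ that is not blue. Indeed, take
$z=c_1$ if $c_1v$ is not blue, and otherwise $z=\ctr{p,c_1,v}$, which then lies
to the left of $c_1$. Say that $zv$ is red. Then $qc_2$ and $uc_2$ are green.

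Let $d=\ctr{q,u,c_2}$. If $d>c_2$, then $ud$ crosses $pz$, $zv$ and $qc_2$, which
is impossible. So $qd$ crosses $uc_2$ and is red. Hence $d<z$, and $dc_2$ is
green. The edge $uc_1$ crosses $qd$ and $dc_2$, so it is blue. Therefore
$d'=\ctr{p,u,c_1}>c_1$. Now $ud'$ crosses the blue edge $pc_1$, the red edge
$qd$, and one of the green edges $dc_2$ and $qc_2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $t_1<\dots<t_6$ be a path of common neighbors of $A$ and $B$, and let $A$ and
$B$ lie outside $(t_1,t_6)$. Let all triangles $[A,t_i,t_{i+1}]$ and
$[B,t_i,t_{i+1}]$ be filled. Suppose that the edges $At_i$ are blue, the edges
$Bt_i$ are red, and all edges from $A$ to vertices of the fillings in
$(t_1,t_6)$ are blue. Then some $t_i$ is joined to $B$ by a green path whose
only inner vertex is a center in $(t_1,t_6)$.
\end{lemma}

\begin{proof}
An edge that avoids $A$ and $B$ and separates two of the $t_i$ is green.
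Consider $u=t_i$ and $v=t_{i+1}$ with $2\le i\le4$. A common neighbor $z$ of $u$
and $v$ in the two fillings is of one of three types.
\begin{itemize}
\item It is \emph{inside} if $z\in(u,v)$.
\item It is \emph{near} if $z\in(v,t_{i+2})$, in which case $uz$ is green, or if
$z\in(t_{i-1},u)$, in which case $vz$ is green.
\item Otherwise it is \emph{far}, and both $uz$ and $vz$ are green.
\end{itemize}

Neither of the centers $\ctr{A,u,v}$ and $\ctr{B,u,v}$ is far. Suppose that one
of them, $c$, is. Then $\{u,v\}$ is a wall. Any other near or far vertex would
have a green edge crossing $uc$ or $vc$. So $\ctr{c,u,v}$ and the other center
are inside, and by Lemma~\ref{lem:basic}(iv) so are the whole fillings to which
they belong as centers. The edges from $c$ into $(u,v)$ are green, and those from
the poles are not. This contradicts Lemma~\ref{lem:spill}.

Suppose that a center of $t_3t_4$ is near, say in $(t_4,t_5)$. Its green edge to
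$t_3$ would cross the green edge of any near center of $t_4t_5$. So in every
case there is an edge $uv=t_it_{i+1}$ with $2\le i\le 4$ both of whose centers
are inside. By symmetry, let $c_1=\ctr{A,u,v}<c_2=\ctr{B,u,v}$.

The edge $Bc_2$ is not blue. If it is red, then $uv$ is green and $\{u,v\}$ is a
wall, which again contradicts Lemma~\ref{lem:spill}. So $Bc_2$ is green, and it
suffices to show that $uc_2$ is green. Otherwise $uc_2$ is red and $c_1v$ is
blue, so $d=\ctr{A,c_1,v}$ is not in $(c_1,v)$. If $d\in(u,c_1)$, then $dv$
crosses $Ac_1$, $uc_2$ and $Bc_2$, which is impossible. So $d$ is outside
$(u,v)$, and $c_1d$ is green. Hence $d$ lies on the same side of the chord
$Bc_2$ as $c_1$, and in particular $d\notin(v,t_{i+2})$. Then $dv$ is green and
crosses $Bc_2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bundle}
Suppose that $H_\varphi$ has no good embedding. In every embedding of a bundle
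of plain or modified strips, all three colors occur on the edges at the poles,
and one pole is monochromatic towards some whole strip.
\end{lemma}

\begin{proof}
Cut the circle at $p$. Keep a constant fraction of the strips, in which
corresponding edges among the poles and terminals have equal colors. The copies
of one edge of the terminal path then do not cross. We distinguish two cases.

\medskip\noindent\textbf{Case C.1:} \emph{Five copies of some edge $tt'$ of the
terminal path are nested.} Among them are three, with ends
$e_1<e_2<e_3<f_3<f_2<f_1$, such that $q$ lies in neither $J=(e_1,e_3)$ nor
$J'=(f_3,f_1)$. Say that they are green. Each of $J$ and $J'$ has its ends joined
by two monochromatic paths, one through each pole. These have different colors by
Lemma~\ref{lem:basic}(iii), and they are not green since $e_2f_2$ crosses them.

Consider the strip containing $e_2f_2$. An edge of this strip that leaves $J$ or
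$J'$ is green. It cannot cross $e_1f_1$ or $e_3f_3$, so it joins $J$ and $J'$.
Thus the strip lies in $J\cup J'$. An edge from a pole into $J$ crosses the path
through the other pole and one of $e_1f_1$ and $e_3f_3$. So each pole is
monochromatic towards $J$, and likewise towards $J'$.

Keep only this strip and move the poles to the ends of the spine. If necessary,
exchange blue and red on the edges within $J'$ and on the edges from the poles to
$J'$. No crossing of equal colors arises, and both poles become monochromatic.
This gives a good embedding of $H_\varphi$, a contradiction.

\medskip\noindent\textbf{Case C.2:} \emph{There are no five such copies.} Every
point lies under at most four copies of each edge of the terminal path. As $c$ is
large, there are $L=8M$ strips whose terminals span disjoint intervals in the
same arc from $p$ to $q$. Partition this arc into consecutive intervals
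$I_1,\dots,I_L$, each containing the terminals of one of these strips. Let
$\alpha_j$ and $\beta_j$ be the sets of colors of the edges from $p$ and from
$q$ into $I_j$. By crossings,
\begin{equation}\label{eq:ab}
\beta_i\cap\alpha_j=\emptyset\qquad\text{for } i<j .
\end{equation}

Suppose that $|\alpha_j|=|\beta_j|=1$ for some $j$. The two colors differ by
Lemma~\ref{lem:basic}(iii); let them be blue and red. By Lemma~\ref{lem:mono},
the terminal path in $I_j$ is not monotone. So one of its edges passes over
another terminal. This edge is green, and its ends form a wall. The part of the
strip containing that terminal lies inside the wall, and it includes one of the
two copies of $H_\varphi$ at the ends of the strip. This copy lies in $I_j$, so
its embedding is good, a contradiction.

Hence $|\alpha_j|\ge2$ or $|\beta_j|\ge2$ for every $j$. By~\eqref{eq:ab}, if
$|\beta_i|\ge2$, then $|\alpha_j|=1$ and so $|\beta_j|\ge2$ for all $j>i$. By
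the symmetry between the poles, we may thus assume that $|\beta_j|\ge2$ for all
$j\ge L/2$. Then~\eqref{eq:ab} gives, after renaming the colors,
\[
\alpha_j=\{\text{blue}\},\qquad \beta_j=\{\text{red},\text{green}\}
\qquad\text{for } L/2<j<L .
\]
Well within this range, an edge that avoids the poles and has an end in $I_j$
has its other end in $I_{j-1}\cup I_j\cup I_{j+1}$. Otherwise it would cross
paths of all three colors from $I_{j-1}$ to $I_{j+1}$ through the poles. So the
strip whose terminals lie in $I_{6M}$ is contained in
$I_{5M}\cup\dots\cup I_{7M}$, and $p$ is blue towards it.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose that $H_\varphi$ has no good embedding. Consider an embedded graph with
a tail $T(A,x;t_0)$, where $A$ is adjacent to $x$ and is blue towards $x$ and
the tail. Let $R$ be a connected set that contains $t_0$ and avoids $A$, $x$ and
all other vertices of the tail. Then $x$ has no blue edge to $R$, or $x$ forms a
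wall with a neighbor of $A$ in the tail, and the paths of this wall avoid $R$.
\end{lemma}

\begin{proof}
A blue edge at $x$ does not separate two neighbors of $A$ in the tail. So at
most two of the edges $xt_1,\dots,xt_{38}$ are blue, and twelve consecutive ones
are not. We consider only these twelve terminals.

Suppose that two consecutive ones, $s$ and $t$, have $xs$ red and $xt$ green. If
$st$ is red or green, then $x$ forms a wall with $t$ or $s$. If $st$ is blue,
then it does not separate $\ctr{A,s,t}$ from $x$. After exchanging $s$ with $t$
and red with green if necessary, Lemma~\ref{lem:fork} applies with $g=x$ and
gives the required wall.

So let all twelve edges be red, and cut the circle at $x$. Suppose that an edge
$t_it_{i+1}$ passes over another of the twelve terminals, $t_j$. It crosses
$xt_j$ and the path $xAt_j$, so it is green, and its ends form a wall. The vertex
$x$ is red towards the interval of this wall. If $j>i$, the copy of $H_\varphi$
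in the tail lies in this interval and its embedding is good, a contradiction. If
$j<i$, then $R$ lies in this interval, so $x$ is red towards $R$.

Otherwise the twelve terminals are in monotone order. Six consecutive ones span
an interval that does not contain $A$. Lemma~\ref{lem:mono}, with $B=x$, gives a
green path from $x$ to one of them, and this completes the required wall.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is clearly in \NP. By Proposition~\ref{prop:Gyes}, it remains to
show that $G_\varphi$ has no embedding if $\varphi$ is unsatisfiable. In that
case $H_\varphi$ has no good embedding, by Proposition~\ref{prop:no}.

Suppose that $G_\varphi$ has an embedding. By Lemma~\ref{lem:bundle}, one of its
poles, $A$, is monochromatic, say blue, towards some strip. Consider the detector
of $A$ in this strip, and let $W$ be the set of vertices of its bundle other than
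the poles $x$ and $y$.

We claim that $x$ has no blue edge to $W$. Apply Lemma~\ref{lem:tail} to each of
the two tails at $x$. For $R$ take $u$, $v$, $y$, $h$, the set $W$, and the
vertices of the other tail at $x$; this set is connected. If the first
alternative holds for either tail, the claim follows. Otherwise there are walls
$\{x,z_1\}$ and $\{x,z_2\}$, where $z_1$ and $z_2$ are neighbors of $A$ in the
two tails. By Lemma~\ref{lem:basic}(iv), $W$ lies on the same side of the first
wall as $z_2$, and on the same side of the second wall as $z_1$. So every edge
from $x$ to $W$ separates $z_1$ from $z_2$. It crosses the blue path $z_1Az_2$,
which proves the claim.

By the same argument, $y$ has no blue edge to $W$. Thus only two colors occur at
the poles of this bundle, which contradicts Lemma~\ref{lem:bundle}.
\end{proof}

\section{Conclusion}\label{sec:con}

We have shown that it is \NP-complete to decide whether three pages suffice for
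a planar graph. This was the last unclassified number of pages. We close with
three questions.

\begin{enumerate}
\item The poles of our bundles have large degree. Is the problem still
\NP-complete for planar graphs of bounded degree? For maximum degree five the
answer is always yes to the embedding question~\cite{GY}, so any hardness
threshold is at least six.

\item The problem for two pages is hard already for maximal planar
graphs~\cite{Wig}. Is the same true for three pages? Our graphs have many
non-triangular faces, and adding edges may destroy the embedding that we
construct for a satisfiable formula.

\item Is it \NP-hard to distinguish planar graphs of book thickness at most two
from those of book thickness four? Equivalently for algorithms, one may ask
whether a $3$-page embedding of a subhamiltonian planar graph can be found
efficiently when no Hamiltonian completion is given; hardness of the first
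problem would rule this out unless $\mathcal{P}=\NP$.
\end{enumerate}

\end{document}
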